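\documentclass[oneside,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\A{\mathcal A}
\def\W{\mathcal W}
\def\K{\mathcal K}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\uu{\mathsf u}
\def\vv{\mathsf v}
\def\mm{\mathsf m}
\def\sg{\mathsf g}

\begin{document}
\title[Equilibrium measures and pressure for negative $t$]{Existence and uniqueness of equilibrium measures and flexibility of the pressure for matrix cocycles for negative $t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the potential $t\log\|\A\|$ for every $t<0$ and in every dimension. For any H\"older cocycle over a full shift, we show that at most one ergodic equilibrium measure has a simple top Lyapunov exponent, and that this measure is fully supported and Bernoulli. For strongly irreducible and proximal one-step cocycles, it exists if and only if the partition function grows purely exponentially. We then characterize the functions that occur as the pressure of a one-step cocycle on a half-line $(-\infty,-\tau]$. Every function allowed by the variational principle occurs, for a Zariski dense cocycle with no equilibrium measure at any point of the half-line. In particular, phase transitions may be dense in a half-line, which disproves a conjecture of Rush.
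\end{abstract}
\maketitle

\section{Introduction and statement of results}

This paper concerns three questions about negative powers of the norm of a matrix cocycle: when an equilibrium measure exists, when it is unique, and what shape the pressure function can have.

Let $T$ be the shift on $\Sigma=\{1,\ldots,k\}^\Z$, let $d\ge2$, and let $\A\colon\Sigma\to\GL_d(\R)$ be H\"older continuous. We write $\A^n(x)=\A(T^{n-1}x)\cdots\A(x)$ and $t\Phi_\A=(t\log\|\A^n\|)_{n\ge1}$. The cocycle is \emph{one-step} if $\A(x)=A_{x_0}$ for some generators $A_1,\ldots,A_k$. An invariant probability measure $\mu$ has Lyapunov exponents $\chi_1(\mu)\ge\ldots\ge\chi_d(\mu)$. The \emph{pressure} is
\begin{equation}\label{eq:P}
P(t\Phi_\A)=\sup_\mu\big(h_\mu(T)+t\chi_1(\mu)\big),
\end{equation}
and the measures attaining the supremum are the \emph{equilibrium measures}. We call $\mu$ \emph{simple} if it is ergodic and $\chi_1(\mu)>\chi_2(\mu)$.

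A one-step cocycle is \emph{strongly irreducible} if its generators preserve no finite union of non-zero proper subspaces. It is \emph{proximal} if some product of generators has a simple eigenvalue exceeding all the others in modulus. We call it \emph{Zariski dense} if the Zariski closure of the generated semigroup contains $\SL_d(\R)$. This implies the two preceding properties.

For $t>0$ the potential is sub-additive, and equilibrium measures exist by upper semi-continuity. A strongly irreducible and proximal one-step cocycle then has exactly one \cite{Fe,FK}, and its pressure is analytic \cite{GL}. For $t<0$ the semi-continuity is lost. Rush \cite{Ru1} proved existence, uniqueness and analyticity for typical one-step cocycles when $t$ is close to zero (see also \cite{MV}). For $\SL_2(\R)$, he later identified the interval on which the transfer operator has a spectral gap on H\"older functions \cite{Ru2}; it never extends below $-1$. Further from zero the pressure can freeze \cite{DGR,Ru1}. Mohammadpour and Quas \cite{MQ} analysed one pair of parabolic matrices completely. They found a unique equilibrium measure for $t>-2$ and two ergodic ones for $t\le-2$.

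Our first theorem applies to every $t<0$. For a word $I$ of length $n$, put
\[
\|\A_I\|=\max_{x\in[I]}\|\A^n(x)\|,\qquad s_n(t)=\sum_{|I|=n}\|\A_I\|^t.
\]
One always has $s_n(t)\le e^{nP(t\Phi_\A)}$ for $t<0$. We say that $t\Phi_\A$ is \emph{positive recurrent} if
\[
\inf_{n\ge 1} e^{-nP(t\Phi_\A)}s_n(t)>0.
\]

\begin{thm}\label{t:one}
Let $\A\colon\Sigma\to\GL_d(\R)$ be H\"older continuous and let $t<0$.
\begin{enumerate}[(i)]
\item The potential $t\Phi_\A$ has at most one simple equilibrium measure.
\item If it has one, say $\mu$, then $t\Phi_\A$ is positive recurrent, $(T,\mu)$ is isomorphic to a Bernoulli shift, and there is $c>0$ such that
\begin{equation}\label{eq:gibbs}
\mu([I])\ge c\,e^{-|I|P(t\Phi_\A)}\|\A_I\|^t\quad\text{for every word $I$.}
\end{equation}
\item If $t\Phi_\A$ is positive recurrent, then it has an ergodic equilibrium measure satisfying \eqref{eq:gibbs}.
\item If $\A$ is one-step, strongly irreducible and proximal, then $t\Phi_\A$ has a simple equilibrium measure if and only if it is positive recurrent.
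\end{enumerate}
\end{thm}

Parts (i)--(iii) need no irreducibility, domination or fiber bunching. Part (i) shows that non-uniqueness always has the cause seen in \cite{MQ}: all the ergodic equilibrium measures, with at most one exception, satisfy $\chi_1=\chi_2$.

We turn to the shape of the pressure. Given $\tau>0$, call $F\colon(-\infty,-\tau]\to\R$ \emph{admissible} if
\begin{equation}\label{eq:adm}
F(t)=\max\{h+t\chi:(h,\chi)\in\K\}
\end{equation}
for some non-empty compact set $\K\subset[0,\infty)\times\R$. By \eqref{eq:P}, the pressure of every cocycle is admissible, and it is non-decreasing if the cocycle takes values in $\SL_d(\R)$. Our second theorem says that in $\GL_d(\R)$, and in $\SL_d(\R)$ for $d\ge3$, there are no other restrictions.

\begin{thm}\label{t:two}
Let $d\ge2$, let $\tau>0$, and let $F\colon(-\infty,-\tau]\to\R$ be admissible. There is a Zariski dense one-step cocycle $\A$, generated by finitely many distinct matrices in $\GL_d(\R)$, such that:
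\begin{enumerate}[(i)]
\item $P(t\Phi_\A)=F(t)$ for all $t\le-\tau$;
\item every ergodic measure is simple;
\item for each $t\le-\tau$, the potential $t\Phi_\A$ has no equilibrium measure.
\end{enumerate}
The generators can be taken in $\SL_d(\R)$ if $d\ge3$ and $F$ is non-decreasing, and also if $d=2$ and $F$ is a positive constant.
\end{thm}

\begin{cor}\label{cor}
Let $d\ge2$, let $\tau>0$, and let $X\subset(-\infty,-\tau)$ be countable. There is a one-step cocycle in $\GL_d(\R)$, and in $\SL_d(\R)$ if $d\ge3$, whose exterior powers of orders $1,\ldots,d-1$ are strongly irreducible and proximal, and whose pressure on $(-\infty,-\tau)$ fails to be differentiable exactly at the points of $X$.
\end{cor}

For a one-step cocycle, $P(t\Phi_\A)-\log k$ is the growth rate of the $t$th moment of the norm of a random product of uniformly chosen generators. Rush \cite[Conjecture 1.3]{Ru2} conjectured that this rate is analytic outside at most $d-1$ points when all these exterior powers are strongly irreducible and proximal. Corollary \ref{cor} disproves this in every dimension.

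The Legendre transform of the same rate is Sert's large deviation rate function \cite{Se}, whose regularity is the subject of \cite[Question 1.1]{Ru2}. By the corollary, the rate function can be affine on infinitely many intervals, with distinct slopes. We do not address Rush's separate conjecture for $\SL_2(\R)$, or the analyticity of the pressure at positive recurrent parameters.

In the additive setting, Kucherenko and Quas \cite{KQ} proved the counterpart of Theorem \ref{t:two}(i) using continuous potentials. H\"older potentials cannot serve there, since their pressure is analytic, whereas here finitely many matrices suffice. Lyapunov minimizing measures, which correspond to $t=-\infty$, were already known not to exist in general (see \cite{BR}). We know of no earlier strongly irreducible and proximal one-step cocycle without an equilibrium measure at a finite $t$.

Theorem \ref{t:one} is modelled on the theory of positive recurrence for countable Markov shifts \cite{VJ,Sa}, although its proof uses no Markov structure or transfer operator. The main step is Lemma \ref{l:weight}, which shows that the typical words of a simple equilibrium measure carry a definite share of $e^{nP}$. The other steps adapt Bowen's construction of equilibrium measures \cite{Bo}, the Hopf argument, and the method of Furstenberg and Ledrappier \cite{Fu,Le}. The route to the Bernoulli property is close to that of Morris \cite{Mo} for $t>0$. In Theorem \ref{t:two}, the function $F$ is stored in the digits of one matrix entry. The digits are read through cancellations like those at the heteroclinic connections of \cite{ABY}, and a sublinear penalty in the spirit of Hofbauer \cite{Ho} prevents recurrence.

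\section{Preliminaries}

\subsection{Set-up}
We write $\Sigma_n$ for the set of words of length $n$, and we allow the empty word. Put $x|_n=x_0\ldots x_{n-1}$ and $[I]=\{x:x|_{|I|}=I\}$. A point $x$ has past $x^-=(x_j)_{j<0}$ and future $x^+=(x_j)_{j\ge0}$, so that $\Sigma=\Sigma^-\times\Sigma^+$. For a word $K$, let $\iota_K(x^-,x^+)=(x^-,Kx^+)$. Birkhoff sums are denoted by $S_n$. For a one-step cocycle and $I=i_0\ldots i_{n-1}$, we write $\A_I=A_{i_{n-1}}\cdots A_{i_0}$.

If $\mu$ is ergodic, Oseledets' theorem gives an equivariant splitting $\R^d=E^u(x)\oplus E^s(x)$ almost everywhere. Here $E^u$ is the space belonging to $\chi_1(\mu)$ and $E^s$ is the sum of the others. For a one-step cocycle, $E^u(x)$ depends only on $x^-$, and $E^s(x)$ only on $x^+$.

\subsection{Non-additive thermodynamic formalism}
Both $h_\mu(T)$ and $\chi_1(\mu)$ are averages over the ergodic decomposition of $\mu$. So if there is an equilibrium measure, there is an ergodic one. When $t<0$ is fixed, we write
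\[
P=P(t\Phi_\A),\qquad w(I)=e^{-|I|P}\|\A_I\|^t,\qquad z_n=\sum_{I\in\Sigma_n}w(I).
\]
Positive recurrence means that $\inf z_n>0$. Since $t<0$, sub-multiplicativity of the norm gives
\begin{equation}\label{eq:super}
w(IJ)\ge w(I)w(J),\qquad z_{n+m}\ge z_nz_m.
\end{equation}
The next lemma is a form of the super-additive variational principle \cite{CPZ,Ru1}.

\begin{lem}\label{l:vp}
For $t<0$ we have $z_n\le1$ for all $n$. If $\A$ is one-step, then $P=\lim\frac1n\log s_n(t)$.
\end{lem}

\begin{proof}
Concatenate independent words of length $n$, chosen with probabilities $p_I=w(I)/z_n$, and average the resulting measure over $n$ shifts. This gives an invariant measure $\mu$ with $nh_\mu(T)=-\sum p_I\log p_I$ and $n\chi_1(\mu)\le\sum p_I\log\|\A_I\|$. Hence
\[
nP\ge\sum_I p_I\log\frac{\|\A_I\|^t}{p_I}=nP+\log z_n.
\]
If $\A$ is one-step and $\nu$ is any invariant measure, Jensen's inequality gives
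\[
h_\nu(T)+t\chi_1(\nu)=\lim_{n\to\infty}\frac1n\sum_{I\in\Sigma_n}\nu([I])\log\frac{\|\A_I\|^t}{\nu([I])}\le\liminf_{n\to\infty}\frac1n\log s_n(t).\qedhere
\]
\end{proof}

\subsection{Induced maps}
Let $\mu$ be ergodic, let $\mu(E)>0$, and let $r_m(x)$ be the time of the $m$th return of $x\in E$ to $E$. The first return map preserves $\mu|_E$, so Kac's formula gives
\begin{equation}\label{eq:kac}
\int_E S_{r_m(x)}\psi(x)\,d\mu(x)=m\int\psi\,d\mu\qquad\text{for all $\psi\in L^1(\mu)$ and $m\ge1$.}
\end{equation}

\section{Preliminary lemmas and proof of Theorem \ref{t:one}}

Throughout this section, $\A$ is H\"older continuous and $t<0$ is fixed. The first lemma is a version of the usual Lyapunov norm estimate. Simplicity lets us avoid any exponential loss.

\begin{lem}\label{l:dist}
Let $\mu$ be simple and put $\varphi(x)=\log\|\A(x)|_{E^u(x)}\|$. There are a set $E_0$ of positive measure and a constant $C$ such that
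\[
\|\A_{x|_n}\|\le Ce^{S_n\varphi(x)}\qquad\text{for all $n\ge1$ and $x\in E_0\cap T^{-n}E_0$.}
\]
\end{lem}

\begin{proof}
The function $\varphi$ is bounded. Since $E^u(x)$ is a line, $\A^n(x)$ stretches it by exactly $e^{S_n\varphi(x)}$, and $\int\varphi\,d\mu=\chi_1(\mu)$. Vectors in $E^s(x)$ grow at a smaller exponential rate. Therefore
\[
\Lambda(x)=\sup_{n\ge0}e^{-S_n\varphi(x)}\|\A^n(x)\|
\]
is finite almost everywhere. The norm $|v|_x=\sup_{n\ge0}e^{-S_n\varphi(x)}\|\A^n(x)v\|$ satisfies
\[
\|v\|\le|v|_x\le\Lambda(x)\|v\|,\qquad |\A(x)v|_{Tx}\le e^{\varphi(x)}|v|_x.
\]

Since $\A^{\pm1}$ and $\varphi$ are bounded, so is $\log\Lambda\circ T-\log\Lambda$. By the ergodic theorem, $\frac1j\log\Lambda(T^jx)$ converges almost everywhere as $j\to\pm\infty$, and by recurrence the limits are zero. Choose $\theta\in(0,1)$ and $C_1$ such that $\|\A(x)-\A(y)\|\le C_1\theta^j$ whenever $x_i=y_i$ for $|i|<j$. For large $C_2$, the set
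\[
E_0=\{x:\Lambda(T^jx)\le C_2\theta^{-|j|/2}\text{ for all }j\in\Z\}
\]
has positive measure.

Let $x\in E_0\cap T^{-n}E_0$, let $y\in[x|_n]$, and let $0\le j<n$. As a map from $|\cdot|_{T^jx}$ to $|\cdot|_{T^{j+1}x}$, the matrix $\A(T^jy)$ has norm at most
\[
e^{\varphi(T^jx)}+\Lambda(T^{j+1}x)\,C_1\theta^{\min(j,n-j)}\le e^{\varphi(T^jx)}\big(1+C_3\theta^{\min(j,n-j)/2}\big).
\]
The product over $j$ of the factors in parentheses is bounded independently of $n$. Since $\Lambda(x)\le C_2$, we get $\|\A^n(y)\|\le Ce^{S_n\varphi(x)}$.
\end{proof}

\begin{lem}[Weight of typical words]\label{l:weight}
Let $\mu$ be a simple equilibrium measure, and let $E\subset E_0$ have positive measure. Put $\W_n=\{x|_n:x\in E\cap T^{-n}E\}$. Then
\[
\liminf_{s\to0^+}\ s\sum_{n\ge1}e^{-sn}\sum_{I\in\W_n}w(I)>0.
\]
\end{lem}

\begin{proof}
Let $q_n(x)=\mu([x|_n]\mid x^-)$ be the conditional probability of the observed word given the past. It is positive almost everywhere, $\log q_n=S_n\log q_1$, and $-\int\log q_1\,d\mu=h_\mu(T)$. Conditioning on the past shows that
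\begin{equation}\label{eq:cond}
\int_{[I]}q_n^{-1}\,d\mu\le1\qquad\text{for each }I\in\Sigma_n.
\end{equation}
Put $f=-\log q_1+t\varphi-P$. This function is integrable, and $\int f\,d\mu=0$ because $\mu$ is an equilibrium measure.

Since $t<0$, Lemma \ref{l:dist} gives $e^{S_nf(x)}\le C^{|t|}w(x|_n)/q_n(x)$ on $E\cap T^{-n}E$. By \eqref{eq:cond},
\[
\int_{E\cap T^{-n}E}e^{S_nf}\,d\mu\le C^{|t|}\sum_{I\in\W_n}w(I).
\]
We multiply by $e^{-sn}$, sum over $n$, and index the terms by the number of returns to $E$. Jensen's inequality and \eqref{eq:kac}, applied to $\psi=f-s$, yield
\[
C^{|t|}\sum_{n\ge1}e^{-sn}\sum_{I\in\W_n}w(I)\ge\sum_{m\ge1}\int_Ee^{S_{r_m}(f-s)}\,d\mu\ge\mu(E)\sum_{m\ge1}e^{-sm/\mu(E)}.
\]
The right side is asymptotic to $\mu(E)^2/s$ as $s\to0^+$.
\end{proof}

The next lemma goes in the opposite direction, from the partition function to a measure.

\begin{lem}\label{l:build}
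Suppose that $z_n\ge c>0$ for all $n$. There are an ergodic equilibrium measure $\mu_t$ and a product probability measure $\eta=\eta^-\times\eta^+$ on $\Sigma^-\times\Sigma^+$ such that
\begin{equation}\label{eq:insert}
\mu_t\ge c^4w(K)\,(\iota_K)_*\eta\qquad\text{for every word $K$.}
\end{equation}
In particular, $\mu_t([K])\ge c^4w(K)$.
\end{lem}

\begin{proof}
Choose $I\in\Sigma_n$ with probability $w(I)/z_n$. Place it at coordinates $0,\ldots,n-1$ and fill the other coordinates with the symbol $1$. This defines a measure $\nu_n$ on $\Sigma$, with marginal $\eta_n^+$ on $\Sigma^+$. Placing $I$ at $-n,\ldots,-1$ instead defines $\eta_n^-$ on $\Sigma^-$. Along a subsequence, $\eta_n^\pm\to\eta^\pm$, and $\frac1n\sum_{j<n}T^j_*\nu_n$ converges to an invariant measure $\nu$.

For $0\le j\le n-|K|$, \eqref{eq:super} and Lemma \ref{l:vp} give
\[
\nu_n(T^{-j}[K])\ge z_j\,w(K)\,z_{n-j-|K|}/z_n\ge c^2w(K).
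\]
So $\nu([K])\ge c^2w(K)$ for every word $K$. It follows that, for $I,J\in\Sigma_n$,
\[
\nu([IKJ])\ge c^4w(K)\,\frac{w(I)}{z_n}\,\frac{w(J)}{z_n}.
\]
Sum over all $I$ with a given suffix and all $J$ with a given prefix, and let $n\to\infty$ along the subsequence. As $\nu$ is invariant, we obtain
\begin{equation}\label{eq:nu}
\nu\ge c^4w(K)\,(\iota_K)_*\eta.
\end{equation}

At $\nu$-almost every point, the forward and backward empirical measures converge to the same ergodic measure. By \eqref{eq:nu} with $K$ empty, this also holds $\eta$-almost everywhere. The forward limit depends only on $x^+$, and the backward limit only on $x^-$. Since $\eta$ is a product, both are $\eta$-almost everywhere equal to one ergodic measure $\mu_t$. Let $Z$ be the set of points whose forward empirical measures converge to $\mu_t$. Each $(\iota_K)_*\eta$ is carried by $Z$, and $\nu|_Z=\nu(Z)\mu_t\le\mu_t$. Restricting \eqref{eq:nu} to $Z$ proves \eqref{eq:insert}.

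It remains to show that $\mu_t$ is an equilibrium measure. The words $I\in\Sigma_n$ with $w(I)<\frac c2\mu_t([I])$ have total weight at most $c/2$. The others have total weight at least $c/2$, so their cylinders have total $\mu_t$-measure at least $c^5/2$. On these cylinders,
\[
\tfrac c2\,\mu_t([x|_n])\le w(x|_n)\le e^{-nP}\|\A^n(x)\|^t.
\]
The Shannon--McMillan--Breiman theorem and the sub-additive ergodic theorem now give $-h_{\mu_t}(T)\le-P+t\chi_1(\mu_t)$.
\end{proof}

We need two further results from the literature. The first is Ledrappier's invariance principle.

\begin{thm}[\cite{Le}; see also \cite{AV}]\label{t:led}
Let $\mu$ be an ergodic measure on $\Sigma$. Let $\mathcal B\colon\Sigma\to\GL_r(\R)$ be a measurable function of $x^+$, with $\|\mathcal B^{\pm1}\|$ bounded, whose Lyapunov exponents are all equal. Let $(m_x)$ be a measurable family of probability measures on the projective space of $\R^r$ with $\mathcal B(x)_*m_x=m_{Tx}$ almost everywhere. Then $m_x$ agrees almost everywhere with a function of $x^+$.
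\end{thm}

The second follows from Berbee's theorem on the limit of the absolute regularity coefficients. We write $\mu^\pm$ for the marginals of $\mu$ on $\Sigma^\pm$.

\begin{thm}[{\cite{Be}; see also \cite[Section 4]{Br}}]\label{t:ber}
Let $\mu$ be an invariant measure on $\Sigma$ that is ergodic for every $T^p$, $p\ge1$. If $\mu$ and $\mu^-\times\mu^+$ are not mutually singular, then the coordinate process is weak Bernoulli. Consequently, by \cite{FO}, $(T,\mu)$ is isomorphic to a Bernoulli shift.
\end{thm}

\begin{proof}[Proof of Theorem \ref{t:one}]
Part (iii) is contained in Lemma \ref{l:build}.

\emph{Positive recurrence.} Suppose that there is a simple equilibrium measure. By Lemma \ref{l:weight}, there is $a>0$ with $\sum_{n\ge1}z_ne^{-sn}\ge a/s$ for small $s$. Since $z_n\le1$, the terms with $n>N$ contribute at most $e^{-sN}/s$. Fix $L>0$ with $e^{-L}\le a/2$ and take $s=L/N$. For large $N$ we find
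\[
\sum_{n=1}^Nz_n\ge\frac{aN}{2L}.
\]
Hence, for small $b\in(0,1)$, the set $\{n\ge1:z_n\ge b\}$ contains $1$ and has positive lower density. By Schnirelmann's theorem, there is $l$ such that every positive integer is a sum of at most $l$ elements of this set. Then \eqref{eq:super} gives $z_n\ge b^l$ for all $n$.

\emph{Uniqueness.} We may now fix $\mu_t$ and $\eta$ as in Lemma \ref{l:build}. Let $\mu$ be any simple equilibrium measure, and suppose that $\mu\ne\mu_t$. Choose a word $K$ with $|\mu([K])-\mu_t([K])|=2\epsilon>0$. By the ergodic theorem, there are $n_0$ and a set $E\subset E_0$ with $\mu(E)>0$ such that, for $x\in E$ and $n\ge n_0$, the frequency of $K$ in $x|_n$ is within $\epsilon$ of $\mu([K])$. Define $\W_n$ from this set $E$. The ergodic theorem for $\mu_t$ gives
\[
\sum_{I\in\W_n}w(I)\le c^{-4}\sum_{I\in\W_n}\mu_t([I])\longrightarrow0.
\]
This contradicts Lemma \ref{l:weight}. So $\mu=\mu_t$, which proves (i) and \eqref{eq:gibbs}.

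\emph{The Bernoulli property.} Let $\mu=\mu_t$ be simple. For $p\ge1$, the system $(\Sigma,T^p)$ is a full shift, $\A^p$ is a H\"older cocycle over it, and the corresponding pressure is $pP$. The $T^p$-ergodic components of $\mu$ are images of one another under powers of $T$. Each has entropy $ph_\mu(T)$ and exponents $p\chi_i(\mu)$, so each is a simple equilibrium measure for $\A^p$. By (i) they coincide, and $\mu$ is ergodic for $T^p$. By \eqref{eq:insert} we have $\mu\ge c^4\eta$, and hence $\mu^-\times\mu^+\ge c^8\eta$. Theorem \ref{t:ber} completes the proof of (ii).

\emph{Simplicity.} One implication in (iv) is part of (ii). For the other, let $\A$ be one-step, strongly irreducible and proximal, and let $t\Phi_\A$ be positive recurrent. Take $\mu_t$ and $\eta$ from Lemma \ref{l:build}, and suppose that $r=\dim E^u\ge2$ for $\mu_t$.

By compactness of the fibres, there is an equivariant measurable family of probability measures $m_x$ on the projective spaces of the $E^u(x)$; see \cite[Section 1.5]{Ar}. Let $\pi_x\colon\R^d\to\R^d/E^s(x)$ be the quotient map. The inverse cocycle restricted to $E^u$ depends only on $x^-$, and the quotient cocycle on $\R^d/E^s$ depends only on $x^+$. In measurable orthonormal frames, each is bounded, has bounded inverse, and has a single exponent. Apply Theorem \ref{t:led} to both, reversing time for the first. It shows that $m_x$ is a function of $x^-$, and that $(\pi_x)_*m_x$ is a function of $x^+$.

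Let $\Omega$ be an invariant set of full $\mu_t$-measure on which these statements, and the corresponding ones for $E^u$ and $E^s$, all hold. By \eqref{eq:insert}, there is a point $x$ with $\iota_Kx\in\Omega$ for every word $K$. Put $U=E^u(x)$, $\pi=\pi_x$, $m=m_x$ and $m'=\pi_*m$. The point $\iota_Kx$ has past $x^-$, and $T^{|K|}\iota_Kx$ has future $x^+$. By equivariance,
\begin{equation}\label{eq:rigid}
\pi\A_K|_U\text{ is an isomorphism carrying $m$ to $m'$, for every word $K$.}
\end{equation}

Suppose first that $m$ gives positive mass to a proper subspace of $U$, and take such a subspace $V$ of least dimension. By \eqref{eq:rigid}, the subspaces $\pi\A_KV$ all have the same positive $m'$-mass, and distinct ones meet in null sets. So there are finitely many of them. Thus $\bigcup_K\A_KV$ lies in a finite union of proper subspaces of $\R^d$. The smallest such union is mapped into itself, and hence onto itself, by every generator. This contradicts strong irreducibility.

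So $m$ and $m'$ vanish on all proper subspaces. By proximality, there is a word $J$ such that $\A_J^{2n}/\|\A_J^{2n}\|$ converges to a matrix $\Pi$ of rank one. By irreducibility, there are words $K_1,K_2$ with $\pi\A_{K_2}\Pi\A_{K_1}|_U\ne0$. The kernel of this map is $m$-null. Taking $K=K_1J^{2n}K_2$ in \eqref{eq:rigid} and letting $n\to\infty$, we find that $m'$ is a point mass. Since $r\ge2$, this is again a contradiction. Hence $\mu_t$ is simple.
\end{proof}

\section{Preliminary lemmas and proof of Theorem \ref{t:two}}

We fix $d$, $\tau$ and an admissible function $F$. The first step is to encode $F$ in two sequences, each with at most two possible increments.

\begin{lem}\label{l:code}
There are an integer $N\ge2$, real numbers $\ell_-\le\ell_+$, a constant $\epsilon>0$, and sequences $(H_n)$, $(L_n)$ with
\[
H_0=L_0=0,\qquad H_{n+1}-H_n\in\{0,\log N\},\qquad L_{n+1}-L_n\in\{\ell_-,\ell_+\},
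\]
such that, for all $t\le-\tau$,
\begin{equation}\label{eq:code}
H_n+tL_n\le2nF(t)-\epsilon\sqrt n\quad(n\ge0),\qquad\limsup_{n\to\infty}\frac{H_n+tL_n}{2n}=F(t).
\end{equation}
If $F$ is non-decreasing, we can take $\ell_-=0$. If $F$ is a positive constant, we can take $\ell_-=\ell_+=0$.
\end{lem}

\begin{proof}
With $\K$ as in \eqref{eq:adm}, choose $N$ and $\ell_\pm$ so that $2\K\subset[0,\log N]\times[\ell_-,\ell_+-1]$. Choose points $(h_j,\chi_j)\in\K$ whose Ces\`aro averages accumulate at every point of $\K$. This is done by running through a dense set in constant blocks of rapidly increasing length. Put
\[
\bar H_n=2\sum_{j<n}h_j,\qquad\bar L_n=2\sum_{j<n}\chi_j+\sqrt n.
\]
Their increments lie in $[0,\log N]$ and $[\ell_-,\ell_+]$ respectively. With $\Delta=\ell_+-\ell_-$, set
\[
H_n=\log N\Big\lfloor\frac{\bar H_n}{\log N}\Big\rfloor,\qquad L_n=n\ell_-+\Delta\Big\lceil\frac{\bar L_n-n\ell_-}{\Delta}\Big\rceil.
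\]
These have the required increments. Also $H_n\le\bar H_n$ and $L_n\ge\bar L_n$, with bounded differences. So \eqref{eq:code} holds with $\epsilon=\tau$.

If $F$ is non-decreasing, every maximizer in \eqref{eq:adm} at a point $t<-\tau$ has $\chi\ge0$. By continuity we may then replace $\K$ by $\K\cap\{\chi\ge0\}$, and take $\ell_-=0$. If $F\equiv h>0$, take $\log N\ge2h$, $L_n=0$ and $\bar H_n=2h(n-\sqrt n)$, and define $H_n$ as before. Then \eqref{eq:code} holds with $\epsilon=2h$.
\end{proof}

Choose $C$ with $|\ell_\pm|\le C$ and $|F(t)|\le C|t|$ for all $t\le-\tau$. Then choose an integer $R\ge128N$ so large that
\begin{equation}\label{eq:R}
\Big(3N+1+\sum_{n\ge0}e^{-\epsilon\sqrt n}\Big)\Big(\frac{2e^{2C}}R\Big)^\tau\le\frac12,
\end{equation}
and put $\lambda=R^4$. We use the digit sets
\[
D_-=\{N,\ldots,2N-1\},\quad D_+=\{3N,\ldots,4N-1\},\quad D'=\{R,\ldots,R+N-1\}.
\]
For four values of $\omega$, the solutions of $\beta-\alpha=\omega$ with $\alpha\in D_-\cup D_+$ and $\beta\in D'$ are as follows.
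\[
\begin{array}{c|cccc}
\omega&R-1&R-N&R-2N-1&R-3N\\\hline
\text{number of solutions}&1&N&1&N\\
\text{set containing every }\alpha&D_-&D_-&D_+&D_+
\end{array}
\]
For each $n\ge0$, choose the sign with $L_{n+1}-L_n=\ell_\pm$ (either sign if $\ell_-=\ell_+$). Let $\omega_n$ be the value in the table that has $e^{H_{n+1}-H_n}$ solutions, all with $\alpha\in D_\pm$. Define
\[
\xi_n=\sum_{i\ge0}\omega_{n+i}\lambda^{-2i}.
\]
Then $\xi_{n+1}=\lambda^2(\xi_n-\omega_n)$, $0\le\xi_n-\omega_n\le\frac18$, and $R-3N\le\xi_n\le R$.

Our alphabet consists of the letters $\uu_\alpha$ ($\alpha\in D_-\cup D_+$), $\vv_\beta$ ($\beta\in D'$), $\mm$ and $\sg$. The letter $\sg$ serves only to give Zariski density. To the other letters we assign matrices in $\SL_2(\R)$:
\[
B_{\uu_\alpha}=\begin{bmatrix}\lambda^{-1}&\lambda\alpha\\0&\lambda\end{bmatrix},\quad
B_{\vv_\beta}=\begin{bmatrix}\lambda^{-1}&0\\\lambda\beta&\lambda\end{bmatrix},\quad
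B_\mm=M(\xi_0),\quad\text{where }M(\xi)=\begin{bmatrix}0&-1\\1&\xi\end{bmatrix}.
\]
Products $B_I$ are ordered in the same way as $\A_I$. The construction rests on the identity
\begin{equation}\label{eq:cancel}
B_{\vv_\beta}M(\xi)B_{\uu_\alpha}=M\big(\lambda^2(\xi+\alpha-\beta)\big).
\end{equation}

A \emph{nest} of depth $n\ge0$ is a word
\[
\uu_{\alpha_{n-1}}\ldots\uu_{\alpha_0}\,\mm\,\vv_{\beta_0}\ldots\vv_{\beta_{n-1}}\qquad\text{with }\beta_i-\alpha_i=\omega_i\text{ for all }i<n.
\]
There are $e^{H_n}$ nests of depth $n$, and by \eqref{eq:cancel} each has matrix $M(\xi_n)$. In any word, each occurrence of $\mm$ is the centre of a unique maximal nest. These nests are disjoint, since left halves consist of $\uu$'s and right halves of $\vv$'s. The \emph{pieces} of the word are its maximal nests and its remaining single letters. Put $\rho(J)=R/2$ if $J$ is a nest, and $\rho(J)=\lambda/(4R)$ if $J$ is a letter $\uu_\alpha$ or $\vv_\beta$.

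The next lemma shows that large cancellations occur only inside nests.

\begin{lem}\label{l:plane}
Let $I$ be a word not containing $\sg$, with pieces $J_1,\ldots,J_p$. Then
\[
|(B_I)_{22}|\ge\rho(J_1)\cdots\rho(J_p)\qquad\text{and}\qquad\|B_I\|\le R^2|(B_I)_{22}|.
\]
\end{lem}

\begin{proof}
Start from a column vector $(y_0,1)$ with $|y_0|\le1/(4R)$, and apply the matrices of the pieces in turn. Each sends $(y,1)$ to $\sigma\cdot(y',1)$, according to the table below. We prove by induction that $|\sigma|\ge\rho(J)$ for each piece $J$, and that the bound in the last column holds.
\[
\begin{array}{c|c|c|c}
\text{piece}&\sigma&y'&\text{bound}\\\hline
\uu_\alpha&\lambda&\alpha+\lambda^{-2}y&|y'-\alpha|\le1/8\\
\text{nest of depth }n&y+\xi_n&-1/(y+\xi_n)&|y'|\le1/8\\
\vv_\beta&\lambda(1+\beta y)&\lambda^{-2}y/(1+\beta y)&|y'|\le1/(4R)
\end{array}
\]
The inductive hypothesis gives $|y|\le4N$. This settles the first row. It also settles the second, because $y+\xi_n\in[R/2,2R]$. For the third row it is enough to show that
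\begin{equation}\label{eq:trans}
|1+\beta y|\ge1/(4R),
\end{equation}
since then $|y'|\le16NR\lambda^{-2}\le1/(4R)$.

If $\vv_\beta$ is the first piece or follows a piece $\vv_{\beta'}$, then $|\beta y|\le\frac12$. If it follows a piece $\uu_\alpha$, then $y>0$. In both cases \eqref{eq:trans} holds. Suppose that it follows a nest of depth $n$, and let $z$ be the value of the coordinate just before that nest. Then
\[
1+\beta y=\frac{z+\xi_n-\beta}{z+\xi_n}.
\]
Put $a=\alpha$ if the nest follows a piece $\uu_\alpha$, and $a=0$ otherwise. Then $|z-a|\le\frac18$, so the numerator is within $\frac14$ of the integer $a+\omega_n-\beta$. This integer is non-zero: in the first case because the nest is maximal, and in the second because $\omega_n<R\le\beta$. The denominator is at most $2R$, and \eqref{eq:trans} follows.

Taking $y_0=0$ gives the first assertion. Write $B=B_I$. For all $|y_0|\le1/(4R)$, we have shown that $B_{21}y_0+B_{22}\ne0$ and
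\[
|B_{11}y_0+B_{12}|\le4N|B_{21}y_0+B_{22}|.
\]
The first fact gives $|B_{21}|\le4R|B_{22}|$. The second then gives $|B_{12}|\le8N|B_{22}|$ and $|B_{11}|\le32NR|B_{22}|$. Since $R\ge128N$, the absolute values of the entries sum to at most $R^2|B_{22}|$.
\end{proof}

We now define the generators in dimension $d$. Put $c_a=e^{\ell_\pm}$ if $a=\uu_\alpha$ with $\alpha\in D_\pm$, and $c_a=1$ for all other letters. For $a\ne\sg$, let
\[
A_a=c_a\widehat B_a,\qquad\widehat B_a=B_a\oplus\kappa_a\mathrm{Id}_{d-2}.
\]
Here $\kappa_a=1$, unless we want generators in $\SL_d(\R)$ with $d\ge3$. In that case $\ell_-=0$, and we take $\kappa_a=c_a^{-d/(d-2)}\le1$, so that $\det A_a=1$. In the $\SL_2(\R)$ case every $c_a$ equals $1$. Since $\kappa_a\le1\le\|B_I\|$, we always have $\|\widehat B_I\|=\|B_I\|$ for words without $\sg$.

Put $\delta=1/(4R^2)$. The last generator is $A_\sg=\widehat B_\sg=G$, given by the following lemma.

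\begin{lem}\label{l:G}
There are $\gamma\ge R$ and $G\in\SL_d(\R)$ with $\|\gamma^{-1}G-e_2e_2^{T}\|\le\delta^2$ such that the resulting one-step cocycle $\A$ is Zariski dense and has distinct generators. The eigenvalues of $G$ have distinct moduli.
\end{lem}

\begin{proof}
Take $d-1$ distinct large primes with product $\gamma$. Let $\Gamma$ be the diagonal matrix with $\gamma$ in the second position and the reciprocals of the primes elsewhere. No non-trivial algebraic character of the diagonal subgroup of $\SL_d$ is trivial on $\Gamma$. So the powers of $\Gamma$ are Zariski dense in that subgroup.

The matrix $A_{\vv_R}$ has determinant $1$ and infinite order. Hence the Lie algebra of the Zariski closure of its powers contains a non-scalar matrix $Y$. Each off-diagonal entry of $Q^{-1}YQ$ is then a non-zero rational function of $Q$. Choose $Q$ near the identity so that none of these entries vanishes, and put $G=Q\Gamma Q^{-1}$. If the primes are large enough and $Q$ is close enough to the identity, then the norm estimate holds and $G$ differs from the other generators, which are visibly distinct.

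The Zariski closure of the generated semigroup is a group; let $\mathfrak h$ be its Lie algebra. Then $Q^{-1}\mathfrak hQ$ contains $Q^{-1}YQ$ and is invariant under conjugation by the diagonal subgroup. It therefore contains each root component of $Q^{-1}YQ$, and so every off-diagonal matrix unit. These generate $\mathfrak{sl}_d(\R)$.
\end{proof}

Put $\rho(\sg)=\gamma/2$, so that $\rho(J)\ge R/2$ for every piece $J$.

\begin{lem}\label{l:norm}
If a word $I$ has $p$ pieces, then
\[
\|\widehat B_I\|\ge\tfrac12(R/2)^p\qquad\text{and}\qquad\|\wedge^2\A_I\|\le2^{2-p}\|\A_I\|^2.
\]
\end{lem}

\begin{proof}
Consider the cone $\mathcal C=\{v:\|v-v_2e_2\|\le\delta|v_2|\}$. Let $I'$ be a possibly empty word without $\sg$, let $b=|(B_{I'})_{22}|$, and let $v\in\mathcal C$ with $v_2=1$. By Lemma \ref{l:plane}, the vector $v'=\widehat B_{I'}v$ satisfies
\[
|v'_2|\ge b-\delta R^2b=\tfrac34b,\qquad\|v'\|\le2R^2b.
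\]
So $\gamma^{-1}Gv'$ differs from $v'_2e_2$ by a vector of norm at most $2R^2b\delta^2=\delta b/2$. Hence $Gv'\in\mathcal C$ and $|(Gv')_2|\ge\gamma b/2$.

Cut $I$ at the occurrences of $\sg$ and apply this repeatedly, starting from $e_2$. If the pieces of $I$ are $J_1,\ldots,J_p$, then Lemma \ref{l:plane} gives
\begin{equation}\label{eq:low}
\|\widehat B_I\|\ge\tfrac12\rho(J_1)\cdots\rho(J_p),
\end{equation}
which proves the first assertion.

Next, $\|\wedge^2\widehat B_J\|\le\frac12\rho(J)^2$ for every piece $J$. Indeed, if $J\ne\sg$, then $\|\wedge^2\widehat B_J\|\le\|B_J\|$. For $\uu_\alpha$ and $\vv_\beta$ this is at most $4R\lambda\le\lambda^2/(32R^2)$, and for a nest it is at most $2R\le R^2/8$. The two largest singular values of $G$ are at most $2\gamma$ and $\delta^2\gamma$, so $\|\wedge^2G\|\le\gamma^2/8$. Multiplying these bounds and using \eqref{eq:low} proves the second assertion for $\widehat B_I$, and hence for its scalar multiple $\A_I$.
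\end{proof}

Before completing the proof of the theorem, we deduce the corollary from it.

\begin{proof}[Proof of Corollary \ref{cor}]
Enumerate $X$ as $(t_j)$ and choose $a_j>0$ with $\sum a_j(1+|t_j|)<\infty$. Let
\[
F(t)=\sum_ja_j\max(0,t-t_j).
\]
This function is non-decreasing, and its points of non-differentiability are exactly the $t_j$. It satisfies \eqref{eq:adm} with $\K$ the compact set of all subsums of the series $\sum_ja_j(|t_j|,1)$. Take the cocycle constructed above for $F$. Its exterior powers are strongly irreducible by Zariski density, and proximal because the eigenvalues of $G$ have distinct moduli.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}]
Let $t\le-\tau$. Write $c_I$ for the product of the scalars $c_a$ along $I$, so that $\A_I=c_I\widehat B_I$. A nest $J$ of depth $n$ has length $2n+1$ and $c_J=e^{L_n}$, so $\|\A_J\|\le2Re^{L_n}$. Keeping only these words in the partition function and using Lemma \ref{l:vp}, we get
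\[
e^{(2n+1)P(t\Phi_\A)}\ge s_{2n+1}(t)\ge(2R)^te^{H_n+tL_n}.
\]
By \eqref{eq:code}, $P(t\Phi_\A)\ge F(t)$.

For the reverse inequality, define
\[
\vartheta=(R/2)^t\sum_Jc_J^t\,e^{-|J|F(t)},
\]
where $J$ runs over all nests and the $3N+1$ letters other than $\mm$. Each of these letters contributes at most $e^{2C|t|}$ to the sum. By \eqref{eq:code}, the nests of depth $n$ together contribute
\[
e^{H_n+tL_n-(2n+1)F(t)}\le e^{C|t|}e^{-\epsilon\sqrt n}.
\]
Since $|t|\ge\tau$, \eqref{eq:R} gives $\vartheta\le\frac12$. A word is determined by its sequence of pieces, so Lemma \ref{l:norm} yields
\begin{equation}\label{eq:transient}
\sum_{n\ge1}e^{-nF(t)}s_n(t)\le2^{|t|}\sum_{p\ge1}\vartheta^p<\infty.
\end{equation}
By Lemma \ref{l:vp}, $P(t\Phi_\A)\le F(t)$. This proves (i).

Let $\mu$ be ergodic. If $\mu([\mm])=0$, then $x|_n$ has $n$ pieces for almost every $x$. If $\mu([\mm])>0$, then $x|_n$ has at least as many pieces as it has occurrences of $\mm$. In both cases the number of pieces almost surely grows at least linearly in $n$. The second assertion of Lemma \ref{l:norm} then gives $\chi_1(\mu)+\chi_2(\mu)<2\chi_1(\mu)$. This proves (ii).

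Finally, suppose that $t\Phi_\A$ has an equilibrium measure. Then it has an ergodic one, which is simple by (ii). By Theorem \ref{t:one}(ii), $t\Phi_\A$ is positive recurrent. Since $P(t\Phi_\A)=F(t)$, this contradicts \eqref{eq:transient}, and (iii) follows.
\end{proof}

\end{document}
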